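\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bT{\mathbb{T}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\sB{\mathscr{B}}
\def\sC{\mathscr{C}}
\def\sE{\mathscr{E}}
\def\sJ{\mathscr{J}}
\def\sL{\mathscr{L}}
\def\sS{\mathscr{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Closure of diffusions with incompressible drift]{Closure of diffusions with incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian particle carried by a steady incompressible flow on the $d$-dimensional torus has generator $\Delta+b\cdot\nabla$, where $\dv b=0$. When the drift varies without any bound, these generators can converge to operators of a different kind, including nonlocal ones. The closure problem asks for all possible limits. Its counterpart for reversible diffusions was solved by Camar-Eddine and Seppecher, whereas for incompressible drifts only particular limits were known.

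We solve the problem in every dimension $d\geq 3$. A strongly continuous semigroup on $L^2$ is a limit if and only if it preserves positivity and constants and satisfies the energy inequality of the heat equation. Degenerate limits are described by the same conditions on the resolvent. No symmetry, sector condition or regularity of the generator is assumed. If the diffusivity is allowed to tend to zero, every Markov semigroup preserving the Lebesgue measure is a strong limit. The characterization fails in dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

A diffusion with incompressible drift on the torus $\bT:=\bR^d/\bZ^d$ is the solution of
\begin{equation}\label{eq:11}
	dX_t=b(X_t)\,dt+\sqrt{2}\,dW_t,
\end{equation}
where $W$ is a Brownian motion and $b$ is a smooth vector field with $\dv b=0$. It is the basic model of a passive tracer in a steady flow. Whatever the size of $b$, its transition semigroup $(P_t)_{t\geq0}$ satisfies the \emph{maximum principle}
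\begin{equation}\label{eq:12}
	P_t1=1,\qquad P_tf\geq 0\quad\text{whenever } f\geq 0,
\end{equation}
and the \emph{energy inequality}
\begin{equation}\label{eq:13}
	\|P_tf\|^2+2\int_0^t\|\nabla P_sf\|^2\,ds\leq \|f\|^2,\qquad f\in L^2(\bT),\ t\geq 0.
\end{equation}
For \eqref{eq:11} the latter is in fact an equality, but only the inequality is inherited by limits.

Many such limits have been computed. Rapidly oscillating periodic drifts lead to Brownian motion with an enhanced covariance (see \cite{FP94,MK99}). Large multiples of a fixed drift lead to an averaged motion, and for suitable flows to instantaneous relaxation to equilibrium (see \cite{BHN05,CKRZ08}). The limit need not be a diffusion at all. Nonlocal effective equations appear in the shear flow models of Avellaneda and Majda \cite{AM90}, and Briane \cite{B13} constructed divergence-free drifts in dimension three for which the homogenized elliptic equation has a nonlocal term. The class \eqref{eq:11} is thus far from closed. Tartar \cite{T89,T09} has emphasized the problem of identifying the equations that homogenization produces from a class which is not closed, with transport by an oscillating velocity field as a main example. For \eqref{eq:11}, this \emph{closure problem} reads as follows: which evolutions are limits of diffusions with incompressible drift?

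The corresponding question for reversible diffusions has a complete answer. Mosco \cite{M94} showed that limits of the energies $\int a_n|\nabla u|^2dx$ are Dirichlet forms, possibly with jumps. Camar-Eddine and Seppecher \cite{CS02} proved the converse in dimension three, where every Dirichlet form vanishing on the constants is such a limit. Their proof produces jumps by means of thin, highly conducting fibers, and reaches a general form by discretization. It is variational throughout. A drift, on the other hand, contributes nothing to the energy, and a limit of \eqref{eq:11} is in general neither symmetric nor sectorial. Nor is there any reason for the domain of its generator to contain smooth non-constant functions. To the best of our knowledge, the closure of \eqref{eq:11} has not been determined in any dimension $d\geq 2$.

In this paper we determine it for all $d\geq 3$, and the answer is that the two evident constraints are the only ones. \emph{A strongly continuous semigroup on $L^2(\bT)$ is a limit of diffusions with incompressible drift if and only if it satisfies \eqref{eq:12} and \eqref{eq:13}}; see Theorem~\ref{THM72}. A sequence of drifts may also have a degenerate limit, which mixes a part of the space instantaneously. All limits, degenerate or not, are described in terms of resolvents in Theorem~\ref{THM71}. As a consequence, every Markov semigroup preserving the Lebesgue measure is a strong limit of steady smooth flows with vanishing noise (Theorem~\ref{THM74}). The restriction on the dimension cannot be removed. In Theorem~\ref{THM75} we show that the planar closure is strictly smaller, although we do not determine it.

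The proof passes through simpler processes, namely Brownian motions with finitely many kinds of jumps. In \S\ref{SEC4} we show that \eqref{eq:12} and \eqref{eq:13} imply a dissipation inequality for every convex function of several solutions. The tool is the spiral used by Nash \cite{N54} to construct isometric embeddings. In \S\ref{SEC5} these inequalities are shown to be exactly what a separation argument requires in order to approximate the given evolution by Brownian motion with jumps. This step replaces the discretization of forms used in the reversible case. In \S\ref{SEC6} the jumps are produced by drifts. The particle is drawn into a point sink and carried to a point source along an arc of zero capacity, which is where $d\geq 3$ is needed.

We close the introduction with some notation. Function spaces are real and are taken over $\bT$ with the Lebesgue measure. We write $\|\cdot\|_p$ for the norm of $L^p$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2$. The operator norm on $L^2$ is also denoted by $\|\cdot\|$. The space $H^1$ has the norm $\|u\|_{H^1}^2:=\|u\|^2+\|\nabla u\|^2$ and the dual $H^{-1}$, and we set $\|\nabla u\|:=\infty$ for $u\in L^2\setminus H^1$. Operators act on $\bR^k$-valued functions componentwise, and inner products of such functions are summed over the components.

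\section{Preliminaries of incompressible diffusions}\label{SEC2}

\subsection{Resolvents of smooth drifts}\label{SEC21}

Let $\sB$ be the space of all $C^\infty$ divergence-free vector fields on $\bT$. For $b\in\sB$, the operator $\sL^b:=\Delta+b\cdot\nabla$ with domain $H^2$ generates the semigroup $(P^b_t)_{t\geq 0}$ of \eqref{eq:11} on $L^2$. Its resolvent is denoted by $R^b_\alpha:=(\alpha-\sL^b)^{-1}$, $\alpha>0$. Since $b\cdot \nabla$ is antisymmetric, the adjoint of $R_\alpha^b$ is $R_\alpha^{-b}$, and $u=R^b_\alpha f$ satisfies
\[
	\alpha\|u\|^2+\|\nabla u\|^2=(f,u).
\]
In particular, $\|R_1^bf\|_{H^1}\leq\|f\|$.

For a distribution $g\in H^{-1}+L^1$, define
\[
	\|g\|_*:=\inf\left\{\|g'\|_{H^{-1}}+\|g''\|_1: g=g'+g''\right\}.
\]
If $\psi$ is smooth and $\|\psi\|_\infty\leq 1$, then $R_1^{-b}\psi$ is smooth and has norm at most one in both $H^1$ and $L^\infty$. Hence $|(R_1^bg,\psi)|\leq\|g\|_*$ for $g\in L^2$, and we obtain
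\begin{equation}\label{eq:21}
	\|R^b_1g\|_1\leq \|g\|_*,\qquad g\in L^2,\ b\in \sB.
\end{equation}

\subsection{Admissible resolvents}\label{SEC22}

A linear operator $K$ on $L^2$ is called \emph{doubly stochastic} if it preserves positivity and $K1=K^*1=1$. Such an operator is a contraction for every $L^p$-norm. Moreover, there is a probability measure $\pi$ on $\bT\times\bT$, both of whose marginals are the Lebesgue measure, such that
\begin{equation}\label{eq:22}
	(f,Kg)=\iint f(x)g(y)\,\pi(dx,dy),\qquad f,g\in L^2;
\end{equation}
see, e.g., \cite{B66}. The following definition is the resolvent version of \eqref{eq:12} and \eqref{eq:13}.

\begin{definition}\label{DEF21}
A family $(R_\alpha)_{\alpha>0}$ of bounded linear operators on $L^2$ is called an \emph{admissible resolvent} if the following hold for all $\alpha,\beta>0$:
\begin{itemize}
\item[(R1)] $R_\alpha-R_\beta=(\beta-\alpha)R_\alpha R_\beta$.
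\item[(R2)] $R_\alpha$ preserves positivity, and $\alpha R_\alpha1=1$.
\item[(R3)] For every $f\in L^2$, the function $u=R_\alpha f$ belongs to $H^1$, and
\[
	\alpha\|u\|^2+\|\nabla u\|^2\leq (f,u).
\]
\end{itemize}
\end{definition}

\begin{remark}\label{RM22}
We do not require $R_\alpha$ to be injective. For example, $R_\alpha f:=\alpha^{-1}\int f\,dx$ is admissible. By (R3), $\alpha R_\alpha$ is a contraction on $L^2$. A contraction on a Hilbert space has the same fixed vectors as its adjoint, so (R2) shows that $\alpha R_\alpha$ is doubly stochastic.
\end{remark}

\subsection{Jump generators}\label{SEC23}

By a \emph{bounded jump generator} we mean an operator $J=\lambda(K-I)$, where $\lambda\geq 0$ and $K$ is doubly stochastic. These operators form a convex cone, which is stable under taking adjoints, and they satisfy $(Jv,v)\leq 0$ for $v\in L^2$. For $b\in \sB$, the operator $\alpha-\sL^b-J$ is an isomorphism from $H^2$ onto $L^2$ with inverse
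\[
	R^{b,J}_\alpha:=\sum_{n\geq 0}R^b_{\alpha+\lambda}\left(\lambda KR^b_{\alpha+\lambda}\right)^n.
\]
The family $(R^{b,J}_\alpha)_{\alpha>0}$ is clearly admissible, and the adjoint of $R_\alpha^{b,J}$ is $R_\alpha^{-b,J^*}$.

A map $T:\bT\rightarrow\bT$ is called a \emph{cube permutation} if, for some $m\geq 1$, it permutes the half-open dyadic cubes of side $2^{-m}$ and acts on each of them as a translation. It then has the same property for all larger $m$. Let $\sJ$ denote the convex cone of all bounded jump generators of the form
\begin{equation}\label{eq:23}
	Jf=\sum_{i=1}^r\lambda_i\left(f\circ T_i-f\right),
\end{equation}
where $r\geq 0$, $\lambda_i>0$, and the $T_i$ are cube permutations. The process generated by $\Delta+J$ is a Brownian motion which jumps from $x$ to $T_ix$ at rate $\lambda_i$.

\section{Compactness of resolvents}\label{SEC3}

We first show that limits always exist along subsequences, and that the choice of operator topology is immaterial. Let $\sS$ be the set of all linear operators $S$ on $L^2$ such that
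\[
	\|Sf\|_{H^1}\leq\|f\|,\qquad \|S^*f\|_{H^1}\leq \|f\|,\qquad f\in L^2.
\]
According to \S\ref{SEC23}, every $R_1^{b,J}$ belongs to $\sS$.

\begin{lemma}\label{LM31}
The set $\sS$ is relatively compact in the operator norm. Consequently, if $S_n\in\sS$, $S$ is a bounded operator on $L^2$, and $\|S_nf-Sf\|_1\rightarrow 0$ for all $f$ in a dense subset of $L^2$, then $\|S_n-S\|\rightarrow 0$.
\end{lemma}
\begin{proof}
Let $\Pi_N$ be the orthogonal projection onto the Fourier modes with frequency $|n|<N$. For $S\in\sS$ we have
\[
	\|S-\Pi_NS\Pi_N\|\leq\|(I-\Pi_N)S\|+\|(I-\Pi_N)S^*\|\leq \frac{1}{\pi N}.
\]
The operators $\Pi_NS\Pi_N$ form a bounded subset of a finite-dimensional space. Thus $\sS$ is totally bounded. In the second statement, every limit point of $(S_n)$ agrees with $S$ on a dense set, and hence equals $S$.
\end{proof}

\begin{lemma}\label{LM32}
The following statements hold.
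\begin{itemize}
\item[(1)] For each $\alpha>0$ there is a constant $C_\alpha$ such that any two admissible resolvents satisfy $\|R_\alpha-R'_\alpha\|\leq C_\alpha\|R_1-R_1'\|$.
\item[(2)] Every sequence $(b_n)$ in $\sB$ has a subsequence along which $R^{b_n}_\alpha$ converges in norm for all $\alpha>0$. The limit is an admissible resolvent.
\end{itemize}
\end{lemma}
\begin{proof}
By (R1), we have $(I+(1-\alpha)R_\alpha)R_1=R_\alpha$ and $R_1'(I+(1-\alpha)R'_\alpha)=R'_\alpha$. Therefore,
\[
	R_\alpha-R_\alpha'=\left(I+(1-\alpha)R_\alpha\right)(R_1-R_1')\left(I+(1-\alpha)R'_\alpha\right),
\]
which proves (1). The existence of the subsequence in (2) follows from (1) and Lemma~\ref{LM31}. Conditions (R1) and (R2) obviously pass to the limit. So does (R3), because $u\mapsto\|\nabla u\|$ is lower semicontinuous on $L^2$.
\end{proof}

Denote by $\sC$ the closure of $\{R_1^b:b\in\sB\}$ in the operator norm. The next three sections are devoted to proving that, when $d\geq 3$, we have $R_1\in\sC$ for every admissible resolvent.

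\section{Entropy inequalities for admissible resolvents}\label{SEC4}

Throughout this section $d\geq 1$ is arbitrary and $(R_\alpha)_{\alpha>0}$ is a fixed admissible resolvent. Put $K_\beta:=\beta R_\beta$, and let $\pi_\beta$ be the measure associated with $K_\beta$ by \eqref{eq:22}. For a vector-valued function $v\in L^2$, define
\begin{equation}\label{eq:41}
	\sE_\beta(v):=\beta(v-K_\beta v,v)=\frac{\beta}{2}\iint|v(y)-v(x)|^2\,\pi_\beta(dx,dy).
\end{equation}
Condition (R3) concerns only functions in the range of the resolvent. The following lemma extends it to a class which is stable under Lipschitz maps.

\begin{lemma}\label{LM41}
Assume that $\sup_{\beta\geq 1}\sE_\beta(v)<\infty$. Then $K_\beta v\rightarrow v$ and $K_\beta^*v\rightarrow v$ in $L^2$ as $\beta\rightarrow\infty$, and
\[
	\|\nabla v\|^2\leq\liminf_{\beta\rightarrow\infty}\sE_\beta(v).
\]
\end{lemma}
\begin{proof}
Since $K_\beta$ is a contraction,
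\[
	\|v-K_\beta v\|^2\leq 2\|v\|^2-2(K_\beta v,v)=\frac{2}{\beta}\sE_\beta(v),
\]
and the same estimate holds for $K_\beta^*$. This gives the two convergences. Applying (R3) with $\alpha=\beta$ and $f=\beta v$, we get
\[
	\|\nabla K_\beta v\|^2\leq\beta(v-K_\beta v,K_\beta v)=\sE_\beta(v)-\beta\|v-K_\beta v\|^2\leq \sE_\beta(v).
\]
The last assertion follows by lower semicontinuity.
\end{proof}

We can now replace the square in the energy inequality by a convex function of several solutions.

\begin{theorem}\label{THM42}
Let $k\geq 1$, $f\in L^\infty(\bT;\bR^k)$ and $u:=R_1f$. Let $\Phi:\bR^k\rightarrow\bR$ be a differentiable convex function with Lipschitz gradient, and put $w:=(\nabla\Phi)\circ u$. Then $w\in H^1$ and
\begin{equation}\label{eq:42}
	(\nabla u,\nabla w)\leq (f-u,w).
\end{equation}
\end{theorem}
\begin{proof}
It suffices to treat smooth $\Phi$. Indeed, the mollifications $\Phi_j$ of $\Phi$ are convex, and $\nabla\Phi_j\rightarrow\nabla\Phi$ uniformly with a common Lipschitz constant. Hence $(\nabla\Phi_j)\circ u$ converges to $w$ strongly in $L^2$ and weakly in $H^1$, and \eqref{eq:42} passes to the limit.

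We first rewrite the right hand side of \eqref{eq:42}. It follows from (R1) that
\begin{equation}\label{eq:43}
	\beta(u-K_\beta u)=K_\beta(f-u).
\end{equation}
In particular, $\sE_\beta(u)\leq M:=\|f-u\|\,\|u\|$ for all $\beta$. In view of \eqref{eq:41}, Lemma~\ref{LM41} applies to every Lipschitz function of $u$. Define
\[
	D(p,q):=\Phi(q)-\Phi(p)-\nabla\Phi(p)\cdot(q-p)\geq 0,\qquad p,q\in\bR^k.
\]
The two marginals of $\pi_\beta$ coincide. Thus, by \eqref{eq:43} and Lemma~\ref{LM41},
\begin{equation}\label{eq:44}
\begin{aligned}
	\beta\iint D(u(x),u(y))\,\pi_\beta(dx,dy)&=\beta(u-K_\beta u,w)\\
	&=(f-u,K_\beta^*w)\longrightarrow (f-u,w)
\end{aligned}
\end{equation}
as $\beta\rightarrow\infty$.

Next, we construct a map of small amplitude which is almost isometric for the Hessian $H$ of $\Phi$, by means of the spirals of \cite{N54}. By (R2), $u$ takes its values in a closed ball $B\subset\bR^k$. Fix $\varepsilon>0$, and choose $\delta>0$ such that the matrix $H(p)-H(q)$ has norm at most $\varepsilon$ whenever $p,q\in B$ and $|p-q|\leq\delta$. Take points $p_1,\dots,p_L\in B$ and smooth real functions $\chi_1,\dots,\chi_L$ on $\bR^k$ such that $\chi_l$ is supported in $\{|p-p_l|<\delta\}$ and $\sum_l\chi_l^2=1$ on $B$. Put $S_l:=H(p_l)^{1/2}$. For $N\geq 1$, define $\Psi:\bR^k\rightarrow\mathbb{C}^{Lk}=\bR^{2Lk}$ by
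\[
	\Psi_{lj}(p):=\frac{\chi_l(p)}{N}\exp\left(\mathrm{i}N(S_lp)_j\right),\qquad 1\leq l\leq L,\ 1\leq j\leq k.
\]
Then $|\Psi|^2=k/N^2$ on $B$, and the derivative of $\Psi$ in the direction $\xi\in\bR^k$ satisfies
\[
	|\partial_\xi\Psi(p)|^2=\sum_l\chi_l(p)^2\,\xi\cdot H(p_l)\xi+\frac{k}{N^2}\sum_l\left(\partial_\xi\chi_l(p)\right)^2.
\]
Fix $N$ so large that $k/N^2\leq\varepsilon\delta^2$ and the last term is at most $\varepsilon|\xi|^2$. Then
\begin{equation}\label{eq:45}
	\xi\cdot H(p)\xi-\varepsilon|\xi|^2\leq|\partial_\xi\Psi(p)|^2\leq \xi\cdot H(p)\xi+2\varepsilon|\xi|^2,\qquad p\in B.
\end{equation}
We claim that
\begin{equation}\label{eq:46}
	|\Psi(q)-\Psi(p)|^2\leq 2D(p,q)+4\varepsilon|q-p|^2,\qquad p,q\in B.
\end{equation}
Put $\xi:=q-p$. If $|\xi|>\delta$, the left hand side is at most $4k/N^2\leq 4\varepsilon|\xi|^2$. If $|\xi|\leq\delta$, then \eqref{eq:45} gives
\[
	|\Psi(q)-\Psi(p)|^2\leq\int_0^1|\partial_\xi\Psi(p+s\xi)|^2ds\leq\xi\cdot H(p)\xi+3\varepsilon|\xi|^2,
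\]
while Taylor's formula gives $\xi\cdot H(p)\xi\leq 2D(p,q)+\varepsilon|\xi|^2$. This proves \eqref{eq:46}.

Finally, note that $(\nabla u,\nabla w)=\sum_{i=1}^d\int\partial_iu\cdot H(u)\partial_iu\,dx$. Using successively \eqref{eq:45}, Lemma~\ref{LM41}, and \eqref{eq:46} together with \eqref{eq:44}, we obtain
\[
	(\nabla u,\nabla w)-\varepsilon\|\nabla u\|^2\leq\|\nabla(\Psi\circ u)\|^2\leq\liminf_{\beta\rightarrow\infty}\sE_\beta(\Psi\circ u)\leq (f-u,w)+4\varepsilon M.
\]
Letting $\varepsilon\downarrow 0$ yields \eqref{eq:42}.
\end{proof}

\section{Approximation by Brownian motions with jumps}\label{SEC5}

In this section $d\geq 1$ is still arbitrary. The Yosida approximation would replace the whole generator by a bounded jump generator. What we need instead is an approximation in which the Laplacian is kept intact. It will be found by duality, and we begin by identifying the dual of the cone $\sJ$. The link between measure-preserving maps and convex potentials used here is the one underlying the polar factorization of \cite{B91}.

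\begin{lemma}\label{LM51}
Let $p,w\in L^2(\bT;\bR^k)$ satisfy $(Jp,w)\leq 0$ for all $J\in\sJ$. Then there exists a differentiable convex function $\Phi$ on $\bR^k$ with Lipschitz gradient such that $w=(\nabla\Phi)\circ(p+w)$ a.e.
\end{lemma}
\begin{proof}
Let $Q_m(x)$ be the dyadic cube of side $2^{-m}$ containing $x$. Let $E$ be the set of all $x$ for which the average of $|p-p(x)|^2+|w-w(x)|^2$ over $Q_m(x)$ tends to $0$ as $m\rightarrow\infty$. By the Lebesgue differentiation theorem, $E$ has full measure.

Take distinct points $x_1,\dots,x_r\in E$, and put $x_{r+1}:=x_1$. For large $m$, there is a cube permutation $T$ which maps $Q_m(x_j)$ onto $Q_m(x_{j+1})$ for $1\leq j\leq r$ and fixes the other cubes. Multiplying the inequality $(p\circ T-p,w)\leq 0$ by $2^{md}$ and letting $m\rightarrow\infty$, we get
\[
	\sum_{j=1}^r\left(p(x_{j+1})-p(x_j)\right)\cdot w(x_j)\leq 0.
\]
A cycle with repeated points splits into cycles of distinct points, so this holds for every cycle in $E$. In other words, the set $\{(p(x),w(x)):x\in E\}$ is cyclically monotone. By Rockafellar's theorem \cite[Theorem~24.8]{R70}, there is a closed proper convex function $\psi$ on $\bR^k$ such that $w(x)\in\partial\psi(p(x))$ for all $x\in E$. Define
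\[
	\Phi(z):=\min_{q\in\bR^k}\left\{\psi(q)+\frac12|z-q|^2\right\}.
\]
By Moreau's theorem \cite[Theorem~31.5]{R70}, $\Phi$ is convex and differentiable, and $\nabla\Phi(q+q')=q'$ whenever $q'\in\partial\psi(q)$. Moreover, every $z$ has such a decomposition $z=q+q'$, so the monotonicity of $\partial\psi$ shows that $\nabla\Phi$ is $1$-Lipschitz. This function has the required property.
\end{proof}

\begin{theorem}\label{THM52}
For every admissible resolvent $(R_\alpha)_{\alpha>0}$, there exists a sequence $J_n\in\sJ$ such that $\|R_1^{0,J_n}-R_1\|\rightarrow 0$.
\end{theorem}
\begin{proof}
Fix $k\geq 1$, $f\in L^\infty(\bT;\bR^k)$ and $\varepsilon>0$, and put $u:=R_1f$. We will find $J\in\sJ$ such that
\begin{equation}\label{eq:51}
	\left\|R_1^{0,J}f-u\right\|_{H^1}^2\leq 2\varepsilon.
\end{equation}
This is sufficient. Indeed, take a sequence of bounded functions which is dense in $L^2$, and apply \eqref{eq:51} to the vector formed by its first $n$ terms, with $\varepsilon=1/n$. The conclusion then follows from Lemma~\ref{LM31}.

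For $v\in H^1(\bT;\bR^k)$ and $J\in\sJ$, define
\[
	\ell(v):=(f-u,v)-(\nabla u,\nabla v),\qquad \Lambda(J,v):=(J(u+v),v)+\ell(v)-\frac12\|v\|_{H^1}^2.
\]
The function $\Lambda$ is affine in $J$. It is continuous in $v$, and it is concave in $v$ because $(Jv,v)\leq 0$. Let $v_J:=R_1^{0,J}f-u$. Testing the equation $(1-\Delta-J)(u+v_J)=f$ against $v_J$ gives $\|v_J\|_{H^1}^2=(J(u+v_J),v_J)+\ell(v_J)$, that is,
\[
	\Lambda(J,v_J)=\frac12\|v_J\|_{H^1}^2.
\]
Therefore, \eqref{eq:51} holds as soon as
\begin{equation}\label{eq:52}
	\Lambda(J,v)\leq\varepsilon\qquad\text{for all }v\in H^1(\bT;\bR^k).
\end{equation}

Consider the sets $F_J:=\{v:\Lambda(J,v)\geq\varepsilon\}$, $J\in\sJ$. We claim that they have no common point. Suppose that $v$ belongs to all of them. Since $\sJ$ is a cone, we must have $(J(u+v),v)\geq 0$ for all $J\in\sJ$. Lemma~\ref{LM51}, applied to $p:=u+v$ and $w:=-v$, shows that $-v=(\nabla\Phi)\circ u$ for a convex function $\Phi$ with Lipschitz gradient. By Theorem~\ref{THM42}, $\ell(-v)\geq 0$. Hence $\Lambda(0,v)\leq 0$, which contradicts $v\in F_0$.

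Each $F_J$ is closed and convex, and thus weakly closed in $H^1$. The set $F_0$ is also bounded, and thus weakly compact. Consequently, there are finitely many $J_0=0,J_1,\dots,J_r\in\sJ$ such that $F_{J_0}\cap\dots\cap F_{J_r}=\emptyset$. The set
\[
	\left\{t\in\bR^{r+1}:\text{there is } v \text{ with } t_i\leq\Lambda(J_i,v)\text{ for } 0\leq i\leq r\right\}
\]
is convex by concavity, and it does not meet the orthant $(\varepsilon,\infty)^{r+1}$. A separating hyperplane provides numbers $s_i\geq 0$ with $\sum_is_i=1$ such that $\sum_is_i\Lambda(J_i,v)\leq\varepsilon$ for all $v$. This is \eqref{eq:52} for $J:=\sum_is_iJ_i$.
\end{proof}

\section{Realization of jumps by incompressible drifts}\label{SEC6}

Assume now that $d\geq 3$. Until \S\ref{SEC63}, we fix $\lambda>0$ and a cube permutation $T$, and consider the single jump generator
\begin{equation}\label{eq:61}
	J_0f:=\lambda(f\circ T-f).
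\end{equation}

\subsection{Sinks, sources and instantaneous return}\label{SEC61}

Let $U\subset\bR^d$ be the open ball of radius $1/8$ centered at the origin, and put $e:=(1/3,0,\dots,0)$. Multiplying the fundamental solution of $-\Delta$ by a cutoff function, we obtain a function $\Gamma\geq 0$ which has compact support in $U$, is smooth outside the origin, and is a positive multiple of $|x|^{2-d}$ near the origin. It satisfies
\[
	\Delta\Gamma=-\delta_0+\varrho,\qquad \varrho\in C_c^\infty(U\setminus\{0\}),\quad\int\varrho\,dx=1.
\]
Define
\[
	Z(x):=-e\int_0^1\varrho(x-se)\,ds,\qquad V:=\nabla\Gamma-\nabla\Gamma(\cdot-e)+Z.
\]
The field $Z$ is smooth, and $\dv Z=\varrho(\cdot-e)-\varrho$. Hence $\dv V=\delta_e-\delta_0$. The field $V$ has compact support in $(-1/2,1/2)^d$, satisfies $|V(x)|\leq C(|x|^{1-d}+|x-e|^{1-d})$, and coincides with $\nabla\Gamma+Z$ on $U$.

Let $h=2^{-m}$ be so small that $T$ permutes the dyadic cubes of side $h$, which we call \emph{cells}. Let $Y$ be the set of their centers, and define
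\[
	c_h(x):=\lambda h\sum_{y\in Y}V\left(\frac{x-y}{h}\right).
\]
Then
\begin{equation}\label{eq:62}
	\|c_h\|_1=\lambda h\|V\|_{L^1(\bR^d)},\qquad \dv c_h=\lambda h^d\sum_{y\in Y}\left(\delta_{y+he}-\delta_y\right).
\end{equation}
Each cell thus contains a sink at $y$ and a source at $y+he$. Imagine that a particle absorbed at the sink $y$ reappears at once at the source $Ty+he$. The natural boundary condition for this process is
\begin{equation}\label{eq:63}
	w(y)=w(Ty+he),\qquad y\in Y.
\end{equation}
We do not need to construct the process. It is enough to know that smooth incompressible drifts reproduce $\Delta+c_h\cdot\nabla$ on functions satisfying \eqref{eq:63}.

\begin{lemma}\label{LM61}
Fix $h$, and let $w\in C^\infty(\bT;\bR^k)$ satisfy \eqref{eq:63}. For every $\varepsilon>0$, there exist $b\in\sB$ and $\tilde w\in C^\infty(\bT;\bR^k)$ such that
\[
	\|\tilde w-w\|_1+\left\|\sL^b\tilde w-\Delta w-c_h\cdot\nabla w\right\|_*<\varepsilon.
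\]
\end{lemma}
\begin{proof}
Since $d\geq 3$, the complement of finitely many points and segments in $\bT$ is connected. We can therefore choose, one after another, pairwise disjoint polygonal arcs $\gamma_y$ from $y$ to $Ty+he$, $y\in Y$. Every singular point of $c_h$ is an endpoint of exactly one arc. Let $\tau_y$ be the vector measure given by the unit tangent times the arc length on $\gamma_y$. Then $\dv\tau_y=\delta_y-\delta_{Ty+he}$. As $T$ permutes $Y$, it follows from \eqref{eq:62} that the vector measure
\[
	b_0:=c_h\,dx+\lambda h^d\sum_{y\in Y}\tau_y
\]
is divergence-free.

For each $y$, there are smooth functions $\eta_{y,j}:\bT\rightarrow[0,1]$, $j\geq 1$, which are equal to $1$ near $\gamma_y$, have supports shrinking to $\gamma_y$, and satisfy
\begin{equation}\label{eq:64}
	\lim_{j\rightarrow\infty}\|\nabla\eta_{y,j}\|_{d-1}=0.
\end{equation}
Indeed, the $r$-neighborhood of $\gamma_y$ has volume $O(r^{d-1})$, and $d-1\geq 2$. Hence the gradient of $g:=\log\log(1/\mathrm{dist}(\cdot,\gamma_y))$ is in $L^{d-1}$ near $\gamma_y$, and it suffices to mollify $\min\{(g-j)^+,1\}$. Define
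\[
	w_j:=w+\sum_{y\in Y}\eta_{y,j}\left(w(y)-w\right).
\]
For large $j$ the supports of the $\eta_{y,j}$ are disjoint, so that $w_j$ is constant in a neighborhood of each arc. By \eqref{eq:64}, $w_j\rightarrow w$ in $H^1$, and thus $\Delta w_j\rightarrow\Delta w$ in $H^{-1}$. Furthermore,
\[
	c_h\cdot\nabla(w_j-w)=\sum_{y\in Y}\left((w(y)-w)\,c_h\cdot\nabla\eta_{y,j}-\eta_{y,j}\,c_h\cdot\nabla w\right).
\]
The second term in the sum tends to $0$ in $L^1$ by dominated convergence. For the first term, note that the only singular points of $c_h$ in a small neighborhood of $\gamma_y$ are the two endpoints, and that $w(y)-w$ vanishes at both of them by \eqref{eq:63}. In this neighborhood we therefore have
\[
	|w(y)-w(x)|\,|c_h(x)|\leq C\,\mathrm{dist}\left(x,\{y,Ty+he\}\right)^{2-d},
\]
where $C$ does not depend on $j$. The right hand side belongs to $L^{(d-1)/(d-2)}$. By H\"older's inequality and \eqref{eq:64}, the first term also tends to $0$ in $L^1$. Hence we can fix a large $j$ such that $\tilde w:=w_j$ satisfies
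\[
	\|\tilde w-w\|_1+\left\|(\Delta+c_h\cdot\nabla)(\tilde w-w)\right\|_*<\varepsilon/2.
\]

Finally, let $\rho_\delta$ be a standard mollifier supported in the ball of radius $\delta$, and put $b:=\rho_\delta*b_0\in\sB$. For small $\delta$, the gradient of $\tilde w$ vanishes on the support of every $\rho_\delta*\tau_y$. Thus $b\cdot\nabla\tilde w=(\rho_\delta*c_h)\cdot\nabla\tilde w$, which converges to $c_h\cdot\nabla\tilde w$ in $L^1$ as $\delta\downarrow 0$. A sufficiently small $\delta$ gives the result.
\end{proof}

\subsection{Correctors}\label{SEC62}

A given smooth function does not satisfy \eqref{eq:63}, but a small correction of it does. A correction of this kind is used in \cite{L24} to meet the boundary conditions of birth-death processes with instantaneous return. Here it is concentrated near the sinks, and it leaves an additional term in the limit, as do the correctors of Cioranescu and Murat \cite{CM97}.

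\begin{lemma}\label{LM62}
For every $\varphi\in C^\infty(\bT;\bR^k)$, there exist functions $w_h\in C^\infty(\bT;\bR^k)$ satisfying \eqref{eq:63} such that
\[
	\|w_h-\varphi\|_1+\left\|\Delta w_h+c_h\cdot\nabla w_h-\Delta\varphi-J_0\varphi\right\|_*=O(h),\qquad h\rightarrow 0.
\]
\end{lemma}
\begin{proof}
For $y\in Y$, write $\Gamma_y,\varrho_y$ and $Z_y$ for the functions $\Gamma,\varrho$ and $Z$ evaluated at $(x-y)/h$. Define
\[
	G_y:=\lambda h^2\Gamma_y,\qquad\theta_y:=1-e^{-G_y},
\]
with $\theta_y(y):=1$. The function $\theta_y$ is smooth, because $e^{-G_y}$ vanishes to infinite order at $y$. It is supported in $y+hU$, which contains no source. Put
\[
	a_y:=\varphi(Ty+he)-\varphi(y),\qquad w_h:=\varphi+\sum_{y\in Y}a_y\theta_y.
\]
Then $w_h(y)=\varphi(Ty+he)=w_h(Ty+he)$, so that \eqref{eq:63} holds. Since $0\leq\theta_y\leq G_y$ and there are $h^{-d}$ cells, we have $\|w_h-\varphi\|_1=O(h^2)$.

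On $(y+hU)\setminus\{y\}$, we have $c_h=\nabla G_y+\lambda hZ_y$ and $\Delta G_y=\lambda\varrho_y$. A direct computation gives $\Delta\theta_y+\nabla G_y\cdot\nabla\theta_y=e^{-G_y}\Delta G_y$ on this set. Therefore, almost everywhere,
\[
	\Delta\theta_y+c_h\cdot\nabla\theta_y=\lambda\varrho_y-\lambda\varrho_y\theta_y+\lambda hZ_y\cdot\nabla\theta_y.
\]
The last two terms have $L^1$-norm $O(h^{d+2})$, because $\theta_y\leq G_y$ and $|\nabla\theta_y|\leq|\nabla G_y|$. In addition, $\|c_h\cdot\nabla\varphi\|_1=O(h)$ by \eqref{eq:62}. Summing over $y$, we obtain
\[
	\left\|\Delta w_h+c_h\cdot\nabla w_h-\Delta\varphi-g_h\right\|_1=O(h),\qquad\text{where } g_h:=\lambda\sum_{y\in Y}a_y\varrho_y.
\]

It remains to compare $g_h$ with $J_0\varphi$. The average of $g_h$ over the cell centered at $y$ is $\lambda a_y$. On this cell $T$ is a translation, so $J_0\varphi=\lambda a_y+O(h)$ there. Hence $g_h-J_0\varphi$ is bounded uniformly in $h$, and its average over each cell is $O(h)$. The Poincar\'e inequality on the cells then yields $\|g_h-J_0\varphi\|_{H^{-1}}=O(h)$.
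\end{proof}

\subsection{Superposition of jumps}\label{SEC63}

We now combine the two lemmas, and then add the jumps in \eqref{eq:23} one at a time.

\begin{theorem}\label{THM63}
Assume that $d\geq 3$. Then $R_1^{b,J}\in\sC$ for all $b\in\sB$ and $J\in\sJ$.
\end{theorem}
\begin{proof}
We first prove that $R_1^{0,J_0}\in\sC$ for $J_0$ given by \eqref{eq:61}. Take a sequence $(\varphi_i)$ of smooth functions which is dense in $H^2$. Then the functions $f_i:=(1-\Delta-J_0)\varphi_i$ are dense in $L^2$. Apply Lemma~\ref{LM62} to $(\varphi_1,\dots,\varphi_n)$, and then Lemma~\ref{LM61}. This gives $b_n\in\sB$ and smooth functions $w_{n,i}$ such that
\[
	\|w_{n,i}-\varphi_i\|_1+\left\|\sL^{b_n}w_{n,i}-\Delta\varphi_i-J_0\varphi_i\right\|_*\leq\frac1n,\qquad 1\leq i\leq n.
\]
In particular, $\|f_i-(1-\sL^{b_n})w_{n,i}\|_*\leq 1/n$. It follows from \eqref{eq:21} that $\|R_1^{b_n}f_i-w_{n,i}\|_1\leq 1/n$. Hence $R_1^{b_n}f_i\rightarrow\varphi_i=R_1^{0,J_0}f_i$ in $L^1$ for every $i$. By Lemma~\ref{LM31},
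\begin{equation}\label{eq:65}
	\lim_{n\rightarrow\infty}\left\|R_1^{b_n}-R_1^{0,J_0}\right\|=0.
\end{equation}

We now argue by induction on the number $r$ of terms in \eqref{eq:23}, for all $b\in\sB$ simultaneously. The case $r=0$ is trivial. Let $J=J'+J_0$, where $J'$ has $r-1$ terms and $J_0$ is of the form \eqref{eq:61}, and take $b_n$ as in \eqref{eq:65}. By the induction hypothesis, $R_1^{b+b_n,J'}\in\sC$. Fix $f\in L^2$, and put $u_n:=R_1^{b+b_n,J'}f$. The sequence $(u_n)$ is bounded in $H^1$, and
\[
	u_n=R_1^{b_n}\left(f+b\cdot\nabla u_n+J'u_n\right).
\]
Suppose that $u_n\rightarrow u$ weakly in $H^1$ along a subsequence. Then $b\cdot\nabla u_n+J'u_n$ converges weakly in $L^2$ to $b\cdot\nabla u+J'u$, and \eqref{eq:65} gives
\[
	u=R_1^{0,J_0}\left(f+b\cdot\nabla u+J'u\right).
\]
This means that $u=R_1^{b,J}f$. Thus the whole sequence converges to $R_1^{b,J}f$, weakly in $H^1$ and hence strongly in $L^2$. By Lemma~\ref{LM31}, $R_1^{b+b_n,J'}\rightarrow R_1^{b,J}$ in norm. Since $\sC$ is closed, $R_1^{b,J}\in\sC$.
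\end{proof}

\section{Characterization of the closure}\label{SEC7}

\subsection{Limits of resolvents and semigroups}

We are now ready to state the main result.

\begin{theorem}\label{THM71}
Assume that $d\geq 3$. For a family $(R_\alpha)_{\alpha>0}$ of bounded linear operators on $L^2$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $(R_\alpha)_{\alpha>0}$ is an admissible resolvent.
\item[(2)] There exist $b_n\in\sB$ such that $\|R^{b_n}_\alpha-R_\alpha\|\rightarrow 0$ for all $\alpha>0$.
\item[(3)] There exist $b_n\in\sB$ such that $(R^{b_n}_\alpha f,g)\rightarrow (R_\alpha f,g)$ for all $f,g\in L^2$ and $\alpha>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that (1) holds. By Theorem~\ref{THM52}, $R_1$ is a norm limit of operators $R_1^{0,J_n}$ with $J_n\in\sJ$, and these belong to $\sC$ by Theorem~\ref{THM63}. Hence $R_1\in\sC$, and (2) follows from Lemma~\ref{LM32}(1). Clearly, (2) implies (3). Finally, (3) implies (1) by Lemma~\ref{LM32}(2).
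\end{proof}

For non-degenerate limits, this can be expressed directly in terms of the semigroup.

\begin{theorem}\label{THM72}
Assume that $d\geq 3$, and let $(P_t)_{t\geq 0}$ be a strongly continuous semigroup on $L^2$. There exist $b_n\in\sB$ such that
\begin{equation}\label{eq:71}
	\lim_{n\rightarrow\infty}\sup_{0\leq t\leq t_0}\left\|P^{b_n}_tf-P_tf\right\|=0,\qquad f\in L^2,\ t_0>0,
\end{equation}
if and only if $(P_t)_{t\geq0}$ satisfies \eqref{eq:12} and \eqref{eq:13}.
\end{theorem}
\begin{proof}
The necessity follows from the lower semicontinuity of $u\mapsto\|\nabla u\|$ and Fatou's lemma. Conversely, assume \eqref{eq:12} and \eqref{eq:13}. Then the semigroup is contractive, and its resolvent satisfies (R1) and (R2). Let $A$ be its generator, and let $u$ be in the domain of $A$. By \eqref{eq:13}, for each $t>0$ there is $s\in(0,t)$ such that
\[
	\|\nabla P_su\|^2\leq\frac{\|u\|^2-\|P_tu\|^2}{2t}.
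\]
Letting $t\downarrow 0$, we obtain $\|\nabla u\|^2\leq-(Au,u)$, which is (R3). Theorem~\ref{THM71} provides drifts whose resolvents converge to that of $A$. The convergence \eqref{eq:71} follows from the Trotter-Kato theorem (see \cite[Chapter~1, Theorem~6.1]{EK86}).
\end{proof}

\begin{remark}\label{RM73}
By the Markov property, \eqref{eq:71} implies that the solutions of \eqref{eq:11} with drift $b_n$, started from any absolutely continuous law, converge in finite-dimensional distributions to the Markov process with semigroup $(P_t)_{t\geq 0}$.

As an example, consider a L\'evy process on $\bT$ with characteristic exponent $\psi$, whose generator has second order part $\sum a_{ij}\partial_i\partial_j$. Condition \eqref{eq:13} says that $\mathrm{Re}\,\psi(n)\geq 4\pi^2|n|^2$ for all $n\in\bZ^d$. The contribution of the jumps to $\mathrm{Re}\,\psi(n)$ is non-negative and is $o(|n|^2)$, so this is equivalent to $(a_{ij})\geq I$. Hence, for $d\geq3$, a L\'evy process is a limit in the sense of \eqref{eq:71} exactly when $(a_{ij})\geq I$. There is no restriction on its L\'evy measure.
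\end{remark}

\subsection{Vanishing diffusivity}

If the strength of the noise is also allowed to vary, the energy inequality disappears from the characterization.

\begin{theorem}\label{THM74}
Assume that $d\geq 3$, and let $(P_t)_{t\geq 0}$ be a strongly continuous semigroup on $L^2$. There exist $b_n\in\sB$ and positive numbers $\kappa_n\rightarrow 0$ such that the semigroups generated by $\kappa_n\Delta+b_n\cdot\nabla$ converge strongly to $(P_t)_{t\geq 0}$, locally uniformly in $t$, if and only if every $P_t$ is doubly stochastic.
\end{theorem}
\begin{proof}
The necessity is clear. For strongly continuous contractive semigroups, the convergence in question is equivalent to the strong convergence of the resolvents at $\alpha=1$, and is therefore metrizable. This allows us to pass to the limit in three successive steps.

Let $(R_\alpha)_{\alpha>0}$ be the resolvent of $(P_t)_{t\geq 0}$. The Yosida approximation $A_\beta:=\beta(\beta R_\beta-I)$ is a bounded jump generator, and its semigroup converges to $(P_t)_{t\geq0}$ as $\beta\rightarrow\infty$. For fixed $\beta$, the semigroup generated by $\kappa\Delta+A_\beta$ converges to that of $A_\beta$ as $\kappa\downarrow 0$, since the generators converge on the core $H^2$. For fixed $\beta$ and $\kappa$, the resolvent of $\Delta+\kappa^{-1}A_\beta$ is admissible by \S\ref{SEC23}. By Theorem~\ref{THM71}, it is the limit of the resolvents of some operators $\Delta+b_j\cdot\nabla$ with $b_j\in\sB$. After rescaling time, the semigroups generated by $\kappa\Delta+\kappa b_j\cdot\nabla$ converge to that of $\kappa\Delta+A_\beta$. A diagonal argument finishes the proof.
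\end{proof}

\subsection{The planar case}

In dimension two, arcs have positive capacity and the construction of \S\ref{SEC6} breaks down. The conclusion fails as well, because a local maximum principle survives in the limit. This is in line with the two-dimensional compactness results of \cite{B13}, and we include a short proof in the present setting.

\begin{theorem}\label{THM75}
Assume that $d=2$, and let $Jf:=\int f\,dx-f$. Then $(R^{0,J}_\alpha)_{\alpha>0}$ is admissible, but $R_1^{0,J}\notin\sC$.
\end{theorem}
\begin{proof}
Admissibility was noted in \S\ref{SEC23}. Let $D_r$ be the disc of radius $r$ centered at $0$. Take a smooth function $u$ such that $u(0)=1$ and $u=0$ on $D_{1/4}\setminus D_{1/8}$. By changing $u$ outside the closure of $D_{1/4}$, we can make $\int u\,dx$ so large that
\[
	f:=(1-\Delta-J)u=2u-\Delta u-\int u\,dx\leq 0\qquad\text{on }D_{1/4}.
\]
Suppose that $u_n:=R_1^{b_n}f\rightarrow u$ in $L^2$ for some $b_n\in\sB$. The functions $u_n$ are smooth, are bounded in $H^1$, and tend to $0$ in $L^2(D_{1/4}\setminus D_{1/8})$. By Fubini's theorem, there are radii $r_n\in(1/8,1/4)$ such that $\int_{\partial D_{r_n}}|\nabla u_n|^2$ is bounded and $\int_{\partial D_{r_n}}u_n^2\rightarrow 0$. On a circle, these two facts imply
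\[
	M_n:=\max_{\partial D_{r_n}}|u_n|\rightarrow 0.
\]
Since $u_n-\sL^{b_n}u_n\leq 0$ in $D_{r_n}$, the function $u_n$ has no positive interior maximum there. Thus $u_n\leq M_n$ on $D_{1/8}$. In the limit we obtain $u\leq 0$ on $D_{1/8}$, which contradicts $u(0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM90}
M.~Avellaneda and A.~J. Majda.
\newblock Mathematical models with exact renormalization for turbulent transport.
\newblock {\em Comm. Math. Phys.}, 131:381--429, 1990.

\bibitem{BHN05}
H.~Berestycki, F.~Hamel, and N.~Nadirashvili.
\newblock Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena.
\newblock {\em Comm. Math. Phys.}, 253:451--480, 2005.

\bibitem{B91}
Y.~Brenier.
\newblock Polar factorization and monotone rearrangement of vector-valued functions.
\newblock {\em Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{B13}
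M.~Briane.
\newblock Homogenization with an oscillating drift: from $L^2$-bounded to unbounded drifts, 2D compactness results, and 3D nonlocal effects.
\newblock {\em Ann. Mat. Pura Appl.}, 192:853--878, 2013.

\bibitem{B66}
J.~R. Brown.
\newblock Approximation theorems for Markov operators.
\newblock {\em Pacific J. Math.}, 16:13--23, 1966.

\bibitem{CS02}
M.~Camar-Eddine and P.~Seppecher.
\newblock Closure of the set of diffusion functionals with respect to the Mosco-convergence.
\newblock {\em Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.

\bibitem{CM97}
D.~Cioranescu and F.~Murat.
\newblock A strange term coming from nowhere.
\newblock In {\em Topics in the Mathematical Modelling of Composite Materials}, pages 45--93. Birkh\"auser, Boston, 1997.

\bibitem{CKRZ08}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s}.
\newblock Diffusion and mixing in fluid flow.
\newblock {\em Ann. of Math. (2)}, 168:643--674, 2008.

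\bibitem{EK86}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, New York, 1986.

\bibitem{FP94}
A.~Fannjiang and G.~Papanicolaou.
\newblock Convection enhanced diffusion for periodic flows.
\newblock {\em SIAM J. Appl. Math.}, 54:333--408, 1994.

\bibitem{L24}
L.~Li.
\newblock Approximation of birth-death processes.
\newblock arXiv preprint, 2024.

\bibitem{MK99}
A.~J. Majda and P.~R. Kramer.
\newblock Simplified models for turbulent diffusion: theory, numerical modelling, and physical phenomena.
\newblock {\em Phys. Rep.}, 314:237--574, 1999.

\bibitem{M94}
U.~Mosco.
\newblock Composite media and asymptotic Dirichlet forms.
\newblock {\em J. Funct. Anal.}, 123:368--421, 1994.

\bibitem{N54}
J.~Nash.
\newblock $C^1$ isometric imbeddings.
\newblock {\em Ann. of Math. (2)}, 60:383--396, 1954.

\bibitem{R70}
R.~T. Rockafellar.
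\newblock {\em Convex Analysis}.
\newblock Princeton University Press, Princeton, 1970.

\bibitem{T89}
L.~Tartar.
\newblock Nonlocal effects induced by homogenization.
\newblock In {\em Partial Differential Equations and the Calculus of Variations, Vol.~II}, pages 925--938. Birkh\"auser, Boston, 1989.

\bibitem{T09}
L.~Tartar.
\newblock {\em The General Theory of Homogenization: A Personalized Introduction}.
\newblock Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
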